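\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{ThmIntro}{Theorem}
\newtheorem*{CorIntro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{setup}[lemma]{Set-Up}
\newtheorem*{remIntro}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\MM}{\mathcal{MM}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\hsing}{H_{\mathrm{sing}}}
\newcommand{\hdR}{H_{\mathrm{dR}}}
\newcommand{\pfad}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
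\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Dimension formulas for period spaces via syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huber and Kalck which bounds the dimension of the period space of a motive in terms of $\Ext$-groups, including both of its cases of equality. The bound is obtained by summing one elementary inequality along a minimal projective resolution. The argument uses no presentation of an algebra by generators and relations. It gives a sharper estimate, and its algebraic part holds over every field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The periods of a motive $M$ over a field $F\subset\Qbar$ are the entries of the matrix comparing its singular and de Rham realisations. They span a finite dimensional $F$-vector space $\Per\langle M\rangle\subset\C$. Huber and Kalck \cite{HK} bound its dimension by homological invariants of $M$. For $1$-motives their bound is attained, which completes the dimension formulas of Huber and W\"ustholz \cite{HW}. The aim of this note is a simpler proof of their theorem.

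We first fix notation. Let $\langle M\rangle$ be the full abelian category of subquotients of the powers of $M$, and let $M_1,\dots,M_n$ be its simple objects up to isomorphism. Put
\[
D_i=\End(M_i),\qquad d_i=\dim_\Q D_i,\qquad m_i=\dim_{D_i}\hsing(M_i)
\]
and $e_{ij}=\dim_\Q\Ext^1_{\langle M\rangle}(M_i,M_j)$. The \emph{quiver} of $\langle M\rangle$ has vertices $1,\dots,n$ and one edge $i\to j$ whenever $e_{ij}\neq0$. It has no oriented cycles, because of weights. For a path $\gamma=(i_0\to\dots\to i_s)$ of length $s\geq1$ we put
\begin{equation}\label{eq:delta}
\delta(\gamma)=\frac{e_{i_0i_1}e_{i_1i_2}\cdots e_{i_{s-1}i_s}}{d_{i_1}\cdots d_{i_{s-1}}}.
\end{equation}
This is the number $\dim_\Q E(\gamma)$ of \cite{HK}. The orientation of the edges is a matter of convention: reversing all of them does not affect the following statement.

\begin{ThmIntro}[Huber--Kalck]
With $\gamma$ running through the paths of positive length, we have
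\begin{multline}\label{eq:intro}
\dim_F\Per\langle M\rangle\leq\sum_{i=1}^n m_i^2d_i+\sum_{i,j=1}^n\sum_{\gamma:i\pfad j}m_im_j\,\delta(\gamma)\\
-\sum_{i,j=1}^n m_im_j\sum_{l=2}^\infty\dim_\Q\Ext^l_{\langle M\rangle}(M_i,M_j).
\end{multline}
Assume the Period Conjecture for $M$. Then \eqref{eq:intro} is an equality under either of the following conditions:
\begin{itemize}
\item $\langle M\rangle$ is hereditary, i.e., $\Ext^l_{\langle M\rangle}=0$ for $l\geq2$;
\item all paths in the quiver have length at most $2$. In this case $\Ext^l_{\langle M\rangle}=0$ for $l\geq3$.
\end{itemize}
\end{ThmIntro}

Together with the Period Conjecture for $1$-motives, proved in \cite{HW}, this gives:

\begin{CorIntro}[Huber--Kalck]
For $1$-motives over $F=\Qbar$, the estimate \eqref{eq:intro} is an equality.
\end{CorIntro}

\begin{remIntro}
We prove more than \eqref{eq:intro}. The $\Ext$-groups in the correction term measure only the semi-simple quotients of certain syzygies, and the full dimensions of these syzygies may be subtracted. See Theorem~\ref{thm:bound} and Example~\ref{ex:linear}.
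\end{remIntro}

\subsection*{Counting syzygies}
The proof in \cite{HK} passes to the Nori algebra of $M$. Using the theorem of Wedderburn and Malcev, this algebra is written as the quotient of the hereditary tensor algebra of a species by an ideal. Formulas going back to Bongartz \cite{Bongartz} and Butler--King \cite{BK} then identify the duals of all higher $\Ext$-groups with subquotients formed from products of this ideal and the radical. The estimate follows by comparing these subquotients. As noted in \cite{HK}, the hereditary case had been treated by H\"ormann \cite{Hoermann}.

Here we stay inside $\langle M\rangle$ and replace all of these steps by a single inequality. We write down a semi-simple motive $T$ such that
\[
\dim\hsing(X)\leq\dim\Hom(X,T)-\dim\Hom(\Omega X,T)
\]
for all $X\in\langle M\rangle$, where $\Omega X$ is the kernel of a projective cover of $X$. The multiplicities in $T$ are chosen to give equality for simple $X$, and the general case is an induction on the length. Now let $K=\bigoplus_iM_i^{m_i}$ and add up the inequalities for $K,\Omega K,\Omega^2K,\dots$ The right hand side telescopes to $\dim\Hom(K,T)$, which is the first line of the bound in \eqref{eq:intro}. On the left, the first two terms together bound the dimension of the period space, and the remaining ones bound the $\Ext$-groups.

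The ingredients are classical. The expression $\dim\Hom-\dim\Ext^1$ is the Euler form of the hereditary theory, see Ringel \cite{Ringel}. Using a truncated Euler characteristic to get an inequality is familiar from the theorem of Golod and Shafarevich \cite{GS}. The projective generator of Lemma~\ref{lem:generator} comes from Tannaka duality, see \cite[Section~2]{DM} and Nori's version in \cite[Section~7.3]{HMS}. What this note adds is the choice of $T$ and the summation over all syzygies. We have not found this argument in the literature. It does not recover the other results of \cite{HK}, such as the description of the ideal of relations or the hereditary closure.

\subsection*{Structure of the paper}
Section~\ref{sec:background} contains standard facts on projective objects, with proofs. The main argument is in Section~\ref{sec:dim}. It is applied to periods in Section~\ref{sec:periods}. No result of \cite{HK} is used.

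\section{Background on projective objects}\label{sec:background}

\subsection{Notations and conventions}
In this section and the next we work in the following situation.

\begin{setup}\label{setup}
Let $k$ be any field, $\Ch$ a $k$-linear abelian category and $H$ a $k$-linear, exact and faithful functor from $\Ch$ to finite dimensional $k$-vector spaces. We assume that there is $M\in\Ch$ such that every object is a subquotient of a power of $M$.
\end{setup}

We abbreviate
\begin{gather*}
|X|=\dim_kH(X),\\
\hom(X,Y)=\dim_k\Hom(X,Y),\qquad\ext^l(X,Y)=\dim_k\Ext^l_\Ch(X,Y).
\end{gather*}
The number $|X|$ is additive in short exact sequences and vanishes only for $X=0$. Hence all objects have finite length. The $\Hom$-spaces are finite dimensional by faithfulness. The simple objects $M_1,\dots,M_n$ are the composition factors of $M$. We define $D_i$, $d_i$, $m_i$, $e_{ij}$, the quiver and $\delta(\gamma)$ as in the introduction, with $k$ and $H$ in place of $\Q$ and $\hsing$. In particular, $|M_i|=m_id_i$.

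The radical $\rad X$ is the intersection of the kernels of all morphisms from $X$ to simple objects. The quotient $X/\rad X$ is semi-simple. An object without simple quotients is zero.

\subsection{A projective generator}

\begin{lemma}\label{lem:generator}
There are a subobject $P$ of a power of $M$ and an element $v\in H(P)$ such that
\[
\ev_X\colon\Hom(P,X)\to H(X),\qquad f\mapsto H(f)(v)
\]
is bijective for all $X\in\Ch$. The object $P$ is projective, every object is a quotient of a power of $P$, and $\dim_k\End(H)=|P|$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_r$ be a basis of $H(M)$ and $v=(v_1,\dots,v_r)\in H(M^r)$. Choose $P\subset M^r$ minimal with $v\in H(P)$. If $H(f)(v)=0$, then $v\in H(\ker f)$, so $f=0$ by minimality. Thus $\ev_X$ is always injective.

The projections $P\to M$ show that $\ev_X$ is surjective for $X=M$, and hence for the powers of $M$. Surjectivity clearly passes to quotients. It also passes from $Y$ to a subobject $X$: if $f\colon P\to Y$ sends $v$ into $H(X)$, then the composite $P\to Y/X$ vanishes by injectivity of $\ev_{Y/X}$. So $P$ represents $H$. The remaining claims follow from exactness of $H$, from its faithfulness and from Yoneda's lemma, respectively.
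\end{proof}

\subsection{Syzygies}

\begin{lemma}\label{lem:cover}
For every $X\in\Ch$ there is an exact sequence
\[
0\to\Omega X\to P_X\to X\to0
\]
with $P_X$ projective and $\Omega X\subset\rad P_X$. For any choice of such sequences, all semi-simple $S$ and all $l\geq0$, we have
\begin{equation}\label{eq:shift}
\Ext^l(X,S)\cong\Hom(\Omega^lX,S).
\end{equation}
\end{lemma}

\begin{proof}
Let $q\colon P_X\to X$ be an epimorphism from a projective object of minimal length. Suppose that a maximal subobject $N\subset P_X$ does not contain $\ker q$. Then $N$ maps onto $X$, so there is $f\colon P_X\to N\subset P_X$ with $qf=q$. By Fitting's lemma, the image of a high power of $f$ is a direct summand of $P_X$. It lies in $N$ and maps onto $X$, contradicting minimality.

Every morphism $P_X\to S$ vanishes on $\Omega X$. The long exact sequence therefore gives $\Ext^{l+1}(X,S)\cong\Ext^l(\Omega X,S)$ for all $l\geq0$, and \eqref{eq:shift} follows.
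\end{proof}

In particular, $\Omega X=0$ if $X$ is projective. We put $K=P/\rad P$ and choose $P_K=P$, so that
\begin{equation}\label{eq:P}
|P|=|K|+|\Omega K|.
\end{equation}

\begin{lemma}\label{lem:K}
We have $K\cong\bigoplus_iM_i^{m_i}$. Moreover, $\ext^l(K,K)\leq|\Omega^lK|$ for all $l\geq 0$, with equality if and only if $\Omega^lK$ is semi-simple.
\end{lemma}

\begin{proof}
The first claim holds because $\hom(K,M_i)=\hom(P,M_i)=m_id_i$. It gives $\hom(M_i,K)=|M_i|$, and hence
\[
\hom(X,K)=\hom(X/\rad X,K)=|X/\rad X|
\]
for every $X$. Take $X=\Omega^lK$ and use \eqref{eq:shift}.
\end{proof}

\section{Dimension formulas for abelian categories}\label{sec:dim}

We keep Set-Up~\ref{setup} and assume that the quiver has no oriented cycles; see Remark~\ref{rem:cycles} for the general case. Summing over paths of positive length, we put
\[
\Sigma=\sum_im_i^2d_i+\sum_{i,j}\sum_{\gamma:i\pfad j}m_im_j\,\delta(\gamma).
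\]

\subsection{The upper bound}

\begin{defn}
Let $T=\bigoplus_iM_i^{t_i}$, where the $t_i$ are determined by
\begin{equation}\label{eq:t}
d_it_i=m_id_i+\sum_je_{ij}t_j.
\end{equation}
\end{defn}

This is a recursion, starting at the vertices without outgoing edges. The $t_i$ are positive integers because $\Ext^1(M_i,M_j)$ is a $D_i$-vector space, so that $d_i$ divides $e_{ij}$. Substituting \eqref{eq:t} into itself repeatedly, we get
\[
d_it_i=m_id_i+\sum_j\sum_{\gamma:i\pfad j}m_j\,\delta(\gamma).
\]
By Lemma~\ref{lem:K}, this implies
\begin{equation}\label{eq:KT}
\hom(K,T)=\sum_im_id_it_i=\Sigma.
\end{equation}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For all $X\in\Ch$,
\[
|X|\leq\hom(X,T)-\hom(\Omega X,T).
\]
Equality holds if $X$ is semi-simple. It also holds if $\Ext^2(S,T)=0$ for all composition factors $S$ of $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the right hand side is $\chi(X):=\hom(X,T)-\ext^1(X,T)$. Equation \eqref{eq:t} says that $\chi(M_i)=|M_i|$. This settles the semi-simple case.

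For arbitrary $X\neq0$ choose an exact sequence $0\to X'\to X\to S\to0$ with $S$ simple. It induces an exact sequence
\begin{multline*}
0\to\Hom(S,T)\to\Hom(X,T)\to\Hom(X',T)\\
\to\Ext^1(S,T)\to\Ext^1(X,T)\to\Ext^1(X',T)\xrightarrow{\ \partial\ }\Ext^2(S,T).
\end{multline*}
Counting dimensions gives $\chi(X)=\chi(X')+|S|+\rk\partial$. Both remaining claims follow by induction on the length of $X$.
\end{proof}

\begin{thm}\label{thm:bound}
We have $\Omega^lK=0$ for large $l$, and
\begin{equation}\label{eq:bound}
|P|\ \leq\ \Sigma-\sum_{l\geq2}|\Omega^lK|\ \leq\ \Sigma-\sum_{l\geq2}\ext^l(K,K).
\end{equation}
\end{thm}

\begin{proof}
We add the inequalities of Lemma~\ref{lem:key} for $X=K,\Omega K,\dots,\Omega^NK$ and use \eqref{eq:KT}:
\begin{equation}\label{eq:telescope}
\sum_{l=0}^N|\Omega^lK|\leq\Sigma-\hom(\Omega^{N+1}K,T).
\end{equation}
As $N$ is arbitrary, only finitely many $\Omega^lK$ are non-zero. For large $N$ we obtain the first inequality in \eqref{eq:bound} from \eqref{eq:P}. The second is Lemma~\ref{lem:K}.
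\end{proof}

\subsection{Cases of equality}

\begin{prop}\label{prop:equality}
Assume that $\Ch$ is hereditary or that all paths in its quiver have length at most $2$. Then both inequalities in \eqref{eq:bound} are equalities, and $\Ext^l_\Ch=0$ for $l\geq3$.
\end{prop}

\begin{proof}
It suffices to check:
\begin{enumerate}
\item[(a)] $\Ext^2(S,T)=0$ for all composition factors $S$ of $\Omega K$;
\item[(b)] $\Omega^2K$ is semi-simple and projective.
\end{enumerate}
Indeed, (b) gives $\Omega^lK=0$ for $l\geq3$. So $\Ext^l$ vanishes for $l\geq3$ on pairs of simple objects, and hence on all pairs. Moreover, Lemma~\ref{lem:key} is then an equality for every $\Omega^lK$: by (a) for $l=1$, and by semi-simplicity otherwise. Thus \eqref{eq:telescope} is an equality. So is the estimate of Lemma~\ref{lem:K} for $l\geq2$.

If $\Ch$ is hereditary, then (a) is clear and $\Omega^2K=0$ by \eqref{eq:shift}. Now assume that all paths have length at most $2$. Let $\mathcal T$ be the set of those $M_i$ for which some edge ends in $i$.

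\emph{Step 1: The composition factors of $\Omega K$ lie in $\mathcal T$.}
If $M_i\notin\mathcal T$, then $\Ext^1(-,M_i)$ vanishes on simple objects, hence on all objects. So $\Hom(-,M_i)$ is exact. By \eqref{eq:shift} it vanishes on $\Omega K$, hence on every subquotient of $\Omega K$.

\emph{Step 2: If the composition factors of $X$ lie in $\mathcal T$, then $\Omega X$ is semi-simple and projective.}
Let $M_j$ be a quotient of $\Omega X$. Then $\Ext^1(X,M_j)\neq0$ by \eqref{eq:shift}, so there is an edge $i\to j$ with $M_i\in\mathcal T$. Thus a path of length $2$ ends in $j$, and no edge can start there. By \eqref{eq:shift} again, $\Omega M_j=0$, i.e., $M_j$ is projective. It follows that $\Omega X/\rad\Omega X$ is projective, so $\rad\Omega X$ is a direct summand of $\Omega X$. This summand has no simple quotient, since all morphisms from $\Omega X$ to simple objects vanish on it. Hence it is zero.

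Applying Step 2 to the composition factors of $\Omega K$ gives (a). Applying it to $\Omega K$ itself gives (b).
\end{proof}

\begin{rem}\label{rem:cycles}
Nothing is lost by excluding oriented cycles. Each $\delta(\gamma)$ is a positive integer, so a cycle makes $\Sigma$ infinite and the bound empty. Neither hypothesis of Proposition~\ref{prop:equality} allows a cycle. To see this for hereditary $\Ch$, let $p_i$ be the least length of a projective object mapping onto $M_i$. The kernel of such a map is projective, and it maps onto $M_j$ if there is an edge $i\to j$. So $p_j<p_i$ along every edge.
\end{rem}

\begin{ex}\label{ex:linear}
The following example is used in \cite[Section~3]{HK} to show that the bound by $\Ext$-groups can be far from sharp. Let $n\geq3$ and let $\Ch$ be the category of finite dimensional representations of $1\to2\to\dots\to n$ in which the composite $1\to2\to3$ vanishes, with $H$ the total space. Then
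\[
\Sigma=\binom{n+1}{2},\qquad|P|=\binom{n+1}{2}-(n-2).
\]
We have $\Omega M_1=M_2$, and $\Omega M_i$ is projective for $i\geq2$. Hence $\Omega^2K$ is the projective cover of $M_3$, of dimension $n-2$. The first inequality in \eqref{eq:bound} is therefore an equality, whereas $\sum_{l\geq2}\ext^l(K,K)=1$.
\end{ex}

\begin{rem}
The first inequality in \eqref{eq:bound} is not stated in \cite{HK}. For perfect $k$ it could also be deduced by comparing the non-minimal resolution of \cite[Section~2]{HK} with a minimal one.
\end{rem}

\section{Periods of motives}\label{sec:periods}

Let $F\subset\Qbar\subset\C$ be a field and $\MM$ a $\Q$-linear abelian category of mixed motives over $F$, as in \cite[Section~5]{HK}. The basic example is Nori's category \cite{HMS}. It comes with $\Q$-linear, exact and faithful functors $\hsing$ and $\hdR$ to finite dimensional vector spaces over $\Q$ and $F$, respectively, and with a natural isomorphism
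\[
\pi\colon\hsing\otimes_\Q\C\to\hdR\otimes_F\C.
\]
For $M\in\MM$, the \emph{period space} $\Per\langle M\rangle$ is the $F$-span of the numbers $\omega(\pi(\sigma))$ with $\sigma\in\hsing(M)$ and $\omega\in\hdR(M)^\vee$.

We apply Set-Up~\ref{setup} with $k=\Q$, $\Ch=\langle M\rangle$ and $H=\hsing|_{\langle M\rangle}$. Simple motives are pure, and the weight drops strictly along each edge of the quiver, see \cite[Chapter~10]{HMS}. So there are no oriented cycles. By Remark~\ref{rem:cycles}, this fact serves only to make the bound finite.

\begin{lemma}\label{lem:periods}
With $P$ and $v$ as in Lemma~\ref{lem:generator}, the space $\Per\langle M\rangle$ is the image of the $F$-linear map
\[
\per\colon\hdR(P)^\vee\to\C,\qquad\eta\mapsto\eta(\pi(v)).
\]
In particular,
\begin{equation}\label{eq:pc}
\dim_F\Per\langle M\rangle\leq|P|=\dim_\Q\End(\hsing|_{\langle M\rangle}).
\end{equation}
\end{lemma}

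\begin{proof}
Each $\sigma\in\hsing(M)$ is the image of $v$ under some $f\colon P\to M$. By naturality, $\omega(\pi(\sigma))=\per(\omega\circ\hdR(f))$. Conversely, every $\eta$ extends to a linear form on $\hdR(M^r)\supset\hdR(P)$, so $\per(\eta)$ is a sum of periods of $M$. Finally, $\dim_F\hdR(P)=|P|$ because $\pi$ is an isomorphism.
\end{proof}

As in \cite{HK}, which follows \cite{Huber}, the \emph{Period Conjecture for $M$} is the assertion that \eqref{eq:pc} is an equality. Equivalently, $\per$ is injective.

\begin{proof}[Proof of the Theorem]
By Lemma~\ref{lem:K},
\[
\ext^l(K,K)=\sum_{i,j}m_im_j\dim_\Q\Ext^l_{\langle M\rangle}(M_i,M_j).
\]
So the right hand sides of \eqref{eq:intro} and \eqref{eq:bound} agree, and the estimate follows from \eqref{eq:pc} and Theorem~\ref{thm:bound}. Under the Period Conjecture, \eqref{eq:pc} is an equality, and Proposition~\ref{prop:equality} gives the remaining assertions.
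\end{proof}

\begin{proof}[Proof of the Corollary]
Simple $1$-motives up to isogeny have weight $0$, $-1$ or $-2$, so all paths have length at most $2$. By \cite[Theorem~13.3]{HW}, the Period Conjecture holds for every $1$-motive over $\Qbar$. Hence the second case of equality applies.
\end{proof}

\end{document}
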